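\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Convex free boundaries by Perron's method]
{Convex free boundaries for singular equations \\ (a short proof by Perron's method)}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We revisit the exterior problem
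\begin{align*}
\begin{cases}
Lu=g(u)&\text{in }\Omega\setminus K,\\
u=1&\text{on }\p K,\\
|\D u|=0&\text{on }\p\Omega,
\end{cases}
\end{align*}
for a convex body $K$, with $\Omega=\{u>0\}$ and $L$ a fully nonlinear operator or the $p$-Laplacian. Jeon and Shahgholian showed that it has a compactly supported quasi-concave solution, allowing $g$ to be non-monotone and singular at zero. We give a short proof, the same for both operators. The solution is the largest member of a class of subsolutions that is closed under Minkowski averaging of super-level sets.

The argument also yields their two theorems for sets $K$ lying in a hyperplane.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Given a compact convex set $K\subset\R^n$, $n\ge2$, we seek a function $u\ge0$, with positivity set $\Omega\supset K$, such that
\begin{align}\label{eq:sol}
\begin{cases}
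Lu=g(u)&\text{in }\Omega\setminus K,\\
u=1&\text{on }\p K,\\
|\D u|=0&\text{on }\p\Omega.
\end{cases}
\end{align}
Here $Lu$ stands for one of the following:
\begin{itemize}
\item $F(D^2u)$, with $F$ as in \eqref{eq:assump-F} below;
\item $\Delta_pu=\ddiv(|\D u|^{p-2}\D u)$, with $1<p<\infty$.
\end{itemize}
The question is whether $u$ can be chosen quasi-concave, that is, with every set $\{u\ge t\}$ convex.

The model right-hand side $g(u)=u^a$, $-1<a<1$, is that of Alt-Phillips \cite{AltPhi86}. Regularity for its nonlinear versions is due to Ara\'ujo-Teixeira \cite{AraTei13} and Leit\~ao-de Queiroz-Teixeira \cite{LeideQTei15}. El Hajj-Shahgholian \cite{ElHSha20} studied the convexity question for the Laplacian, and Jeon-Shahgholian \cite{JeoSha22} answered it for the two operators above. Later work concerns parabolic equations \cite{JeoSha24} and existence for systems \cite{ElHJeoSha26}. Our purpose is to give a simpler proof of the results of \cite{JeoSha22}; we know of no other proof in that generality.

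Two variants of \eqref{eq:sol} also appear in \cite{JeoSha22}. In both, $K$ lies in $\{x_n=0\}$ and has nonempty interior $K^{\mathrm o}$ relative to this hyperplane. The first is posed in the upper half space, with $\Omega=\{u>0\}\cap\R^n_+$:
\begin{align}\label{eq:sol-thin}
\begin{cases}
Lu=g(u)&\text{in }\Omega,\\
u=1&\text{on }K^{\mathrm o},\\
u=0&\text{on }\p\Omega\setminus K,\\
|\D u|=0&\text{on }\p\Omega\cap\R^n_+.
\end{cases}
\end{align}
The second is posed in the whole space, with $\Omega=\{u>0\}\supset K$:\footnote{As in \cite[Section 4]{JeoSha22}, the equation is not imposed on $K$, where $u$ attains its maximum.}
\begin{align}\label{eq:sol-hyb}
\begin{cases}
Lu=g(u)&\text{in }\Omega\setminus K,\\
u=1&\text{on }K^{\mathrm o},\\
|\D u|=0&\text{on }\p\Omega.
\end{cases}
\end{align}

\subsection{Approach and methodology}
The proof in \cite{JeoSha22} solves regularized problems, separately for each operator, and compares each solution with its quasi-concave envelope by dilation. Contact on the free boundary is excluded through the $C^1$ regularity of free boundaries in the obstacle problem. The regularization is then removed by means of uniform $C^{1,\alpha}$ estimates for singular equations.

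We need none of these steps. Let $u$ be the \emph{largest} subsolution. Replacing each super-level set of $u$ by its set of midpoints gives another subsolution, so $u$ is quasi-concave by maximality. This is known before $u$ is known to be continuous. Convexity then supplies balls inside the super-level sets, and a radial barrier around these balls gives both continuity and the free boundary condition. To treat the two operators together, we include the constraint $|\D v|\ge\de v$ in the definition of a subsolution. It keeps us away from the points where $\Delta_p$ degenerates, and it turns out to be inactive for $u$.

Several ideas are borrowed. Perron's method for viscosity solutions is due to Ishii \cite{Ish87}. That convexification preserves a differential inequality was shown by Alvarez-Lasry-Lions \cite{AlvLasLio97} for convex envelopes, and in \cite{ColSal03}, \cite{CuoSal06}, \cite{BiaLonSal09} for quasi-concave ones. We need a version for semicontinuous functions and prove it in full in Appendix~\ref{appen:midpoint}. That proof approximates a minimum by smooth means, as in Cuoghi-Salani \cite{CuoSal06} and Kagaya-Liu-Mitake \cite{KagLiuMit22}; see also Ishige-Liu-Salani \cite{IshLiuSal19}. Classes of subsolutions that are stable under convex hulls or Minkowski sums occur for the Bernoulli problem in \cite{HenSha00} and \cite{BiaSal08}. What we add is the choice of the class, and the use of convexity in place of regularity theory at the free boundary.

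We quote three standard results, stated in Appendix~\ref{appen:quoted}. None of them involves convexity, a free boundary or a singular right-hand side.

\subsection{Main results}
Let $\cM^\pm$ be the Pucci operators with constants $0<\la\le\Lambda$. Thus $\cM^-(X)$ is $\la$ times the sum of the positive eigenvalues of the symmetric matrix $X$ plus $\Lambda$ times the sum of the negative ones, and $\cM^+(X)=-\cM^-(-X)$. We assume
\begin{align}\label{eq:assump-F}
\begin{cases}
\text{- }\cM^-(X-Y)\le F(X)-F(Y)\le\cM^+(X-Y)\text{ for all symmetric }X,Y,\\
\text{- }F\text{ is concave, and }F(sX)=sF(X)\text{ for }s\ge0.
\end{cases}
\end{align}
\emph{When $L=F$ we set $p=2$.} For some $-1<a<0$, $0<b<p-1$ and $c_1,C_1>0$, we assume
\begin{align}\label{eq:assump-g}
\begin{cases}
\text{- }g\text{ is continuous on }(0,1],\\
\text{- }c_1t^b\le g(t)\le C_1t^a\text{ for }0<t\le1.
\end{cases}
\end{align}
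These conditions follow from those of \cite{JeoSha22}, where $b<\min\{1,p-1\}$. The equation $Lu=g(u)$ will hold in the viscosity sense and, for $L=\Delta_p$, also in the weak sense. Under \eqref{eq:assump-F} and \eqref{eq:assump-g} we prove the following statements, which contain Theorems~1--3 of \cite{JeoSha22}.

\begin{theorem}\label{thm:main}
If $K\subset\R^n$ is compact and convex with nonempty interior, then \eqref{eq:sol} has a quasi-concave solution $u:\R^n\to[0,1]$ with $\Omega$ bounded. Moreover, $u=1$ on $K$ and $u\in C(\R^n)\cap C^1(\R^n\setminus K)$.
\end{theorem}

\begin{theorem}\label{thm:thin}
If $K\subset\{x_n=0\}$ is compact and convex with $K^{\mathrm o}\ne\emptyset$, then \eqref{eq:sol-thin} has a quasi-concave solution $u:\overline{\R^n_+}\to[0,1]$ with $\Omega$ bounded. It is $C^1$ in $\R^n_+$ and continuous off $K\setminus K^{\mathrm o}$.
\end{theorem}

\begin{theorem}\label{thm:hyb}
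For $K$ as in Theorem~\ref{thm:thin}, problem \eqref{eq:sol-hyb} has a quasi-concave solution $u:\R^n\to[0,1]$ with compact support, and $u\in C(\R^n)\cap C^1(\R^n\setminus K)$.
\end{theorem}

\begin{remark}
For $L=\Delta_p$, the solutions in \cite{JeoSha22} are obtained as energy minimizers. Minimality is not part of the three statements, and our construction does not address it.
\end{remark}

\subsection{Notation}
We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $\R^n_\pm=\{\pm x_n>0\}$ and $s_+=\max\{s,0\}$. Upper semicontinuous is abbreviated u.s.c. A function $\vp$ \emph{touches $v$ from above (below) at $x$} if it is $C^2$ near $x$, $\vp(x)=v(x)$, and $\vp\ge v$ ($\vp\le v$) near $x$.

Where $\D\vp\ne0$ we have $L\vp=L(\D\vp,D^2\vp)$, with
$$
L(\xi,X)=F(X)\qquad\text{or}\qquad L(\xi,X)=|\xi|^{p-2}\Big(\tr X+(p-2)\frac{X\xi\cdot\xi}{|\xi|^2}\Big).
$$
In the second case put $\la=\min\{1,p-1\}$ and $\Lambda=\max\{1,p-1\}$. In both cases $L$ is continuous for $\xi\ne0$, and
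\begin{gather}
|\xi|^{p-2}\cM^-(X-Y)\le L(\xi,X)-L(\xi,Y)\le|\xi|^{p-2}\cM^+(X-Y),\label{eq:ell}\\
L(r\xi,sX)=r^{p-2}sL(\xi,X)\quad\text{for }r>0,\ s\ge0,\label{eq:hom}\\
L(\xi,X+Y)\ge L(\xi,X)+L(\xi,Y).\label{eq:add}
\end{gather}
Three constants are fixed from now on:
$$
\be:=\frac p{p-1-a}>1,\qquad m:=2+\frac p{p-1-b},\qquad\de:=\frac1m\Big(\frac{c_1}\Lambda\Big)^{1/p}.
$$

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We construct $u$ in Subsection~\ref{subsec:largest} and show that it solves \eqref{eq:sol} in Subsection~\ref{subsec:solves}. In the four lemmas, $K$ may be any nonempty compact convex set.

\subsection{The largest subsolution}\label{subsec:largest}
Let $\cS$ be the class of compactly supported u.s.c.\ functions $v:\R^n\to[0,1]$, equal to $1$ on $K$, with the following property: if $\vp$ touches $v$ from above at a point of $\{v>0\}\setminus K$, then at that point
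\begin{align}\label{eq:sub}
|\D\vp|\ge\de\vp\qquad\text{and}\qquad L\vp\ge g(\vp).
\end{align}
The class is nonempty, since it contains the characteristic function $\chi_K$.

\begin{lemma}\label{lem:decay}
Let $v\in\cS$, $0<t\le1$ and $|e|=1$. Suppose that $H=\{x:(x-x^0)\cdot e>0\}$ is disjoint from $K$ and that $v\le t$ in $H$. Then
$$
v(x)\le\omega(x):=\big(t^{1/m}-\de(x-x^0)\cdot e\big)_+^m\quad\text{in }H.
$$
\end{lemma}

\begin{proof}
Replacing $x^0$ by $x^0+\e e$ and letting $\e\to0$ at the end, we may assume $v\le t$ in $\overline H$. Since $m>2$, the function $\omega$ is $C^2$. Where $0<\omega\le1$, \eqref{eq:ell} and the choice of $m$ and $\de$ give
$$
L\omega\le\Lambda(m\de)^p\,\omega^{p-1-p/m}\le c_1\omega^b.
$$
If the lemma fails, then $v-\omega$ attains a positive maximum $M$ over $\overline H$ at some point $x$. As $\omega=t$ on $\p H$, we have $x\in H$, so $\omega+M$ touches $v$ from above at $x$. By \eqref{eq:sub}, $\D\omega(x)\ne0$. Hence $0<\omega(x)<v(x)$, and
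$$
g(v(x))\le L\omega(x)\le c_1\omega(x)^b<c_1v(x)^b,
$$
contrary to \eqref{eq:assump-g}.
\end{proof}

Fix $R_0$ with $K\subset B_{R_0}$. Applying the lemma with $t=1$ and $x^0=R_0e$ for every $e$, we get
\begin{align}\label{eq:support}
\{v>0\}\subset B_R\quad\text{for all }v\in\cS,\qquad R:=R_0+1/\de.
\end{align}

\begin{lemma}\label{lem:largest}
The class $\cS$ has a largest element $u$, and the following hold.
\begin{itemize}
\item[(i)] $u$ is quasi-concave.
\item[(ii)] Let $A$ be a bounded open set, and let $\zeta\in C^2(A)\cap C(\overline A)$ satisfy $0<\zeta\le1$ and \eqref{eq:sub} in $A$. If $\zeta\le u$ on $\p A$, then $\zeta\le u$ in $A$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $u$ be the u.s.c.\ envelope of $\sup_{v\in\cS}v$. It has compact support by \eqref{eq:support}. Suppose $\vp$ touches $u$ from above at $x^0\in\{u>0\}\setminus K$. After adding $|x-x^0|^4$ to $\vp$, we may assume $\vp>u$ in $\overline B\setminus\{x^0\}$ for a small ball $B$ centered at $x^0$. Choose $v_j\in\cS$ and $y^j\to x^0$ with $v_j(y^j)\to u(x^0)$, and let $x^j$ maximize $v_j-\vp$ over $\overline B$. Then
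$$
0\ge(u-\vp)(x^j)\ge(v_j-\vp)(x^j)\ge(v_j-\vp)(y^j)\to0,
$$
so $x^j\to x^0$ and $v_j(x^j)\to u(x^0)$. For large $j$, the function $\vp+(v_j-\vp)(x^j)$ therefore satisfies \eqref{eq:sub} at $x^j$. In the limit, $\vp$ satisfies \eqref{eq:sub} at $x^0$. Thus $u\in\cS$.

\medskip\noindent\emph{Step 2.} By Proposition~\ref{prop:midpoint} in Appendix~\ref{appen:midpoint}, the function
$$
z\mapsto\max_{x^1+x^2=2z}\min\{u(x^1),u(x^2)\}
$$
belongs to $\cS$, so it does not exceed $u$. Hence each closed set $\{u\ge t\}$ contains the midpoint of any two of its points, and is convex. This proves (i).

\medskip\noindent\emph{Step 3.} For (ii), consider the u.s.c.\ function $v:=\max\{u,\zeta\chi_{\overline A}\}$, and let $\vp$ touch it from above at $x\in\{v>0\}\setminus K$. If $v(x)=u(x)$, then $\vp$ touches $u$ from above at $x$. Otherwise $x\in A$ and $\vp$ touches $\zeta$ from above, so $\D\vp=\D\zeta$ and $D^2\vp\ge D^2\zeta$ at $x$. In either case \eqref{eq:sub} holds. Thus $v\in\cS$, and $v\le u$.
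\end{proof}

\subsection{The equation and the boundary conditions}\label{subsec:solves}
For $0<\kappa\le1$ and $N:=n\Lambda/\la$, consider the usual Hopf barrier
\begin{align}\label{eq:psi}
\psi(x):=\frac{|x|^{-N}-3^{-N}}{\kappa^{-N}-3^{-N}},\qquad x\ne0.
\end{align}
Up to a positive factor, the eigenvalues of $D^2\psi$ are $N+1,-1,\dots,-1$, so $\cM^-(D^2\psi)\ge0$. To absorb the singularity of $g$ we use
$$
\Psi:=\tfrac12\big(\psi+\psi^{2+a}\big),\qquad\kappa\le|x|\le3,
$$
which decreases strictly from $1$ to $0$ as $|x|$ goes from $\kappa$ to $3$.

\begin{lemma}\label{lem:barrier}
For each $\kappa\in(0,1]$ there is $c_0\in(0,R)$ such that, whenever $y\in\R^n$ and
\begin{align}\label{eq:scale}
0\le l<t\le1,\qquad0<\rho\le c_0(t-l)\,t^{1/\be-1},
\end{align}
the function $\zeta(x):=l+(t-l)\Psi\big(\frac{x-y}\rho\big)$ satisfies \eqref{eq:sub} in $\{\kappa\rho<|x-y|<3\rho\}$.
\end{lemma}

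\begin{proof}
Below, $c$ denotes positive constants depending only on $n,p,a,\la,\Lambda,\kappa$. Write $\Psi=f(\psi)$. For $0<s<1$ we have $\frac12\le f'(s)\le\frac32$ and $f''(s)=\frac12(2+a)(1+a)s^a$. Hence in $\{\kappa<|x|<3\}$ the quantity $|\D\Psi|$ lies between two positive constants, and
$$
\cM^-(D^2\Psi)\ge f'(\psi)\cM^-(D^2\psi)+\la f''(\psi)|\D\psi|^2\ge c\psi^a.
$$
Since $\psi\le2\Psi$ and $a<0$, \eqref{eq:ell} gives $L\Psi\ge c\Psi^a$.

Put $h:=t-l$. Then $h\Psi\le\zeta\le t$, and \eqref{eq:scale} implies both $\rho\le c_0h/t$ and $\rho\le c_0h^{1/\be}$. Therefore
$$
|\D\zeta|\ge\frac{ch}\rho\ge\frac c{c_0}\zeta,\qquad
L\zeta\ge\frac{ch^{p-1}}{\rho^p}\Psi^a\ge\frac{ch^{p-1-a}}{\rho^p}\zeta^a\ge\frac c{c_0^p}\zeta^a.
$$
It suffices to take $c_0$ so small that $c/c_0\ge\de$ and $c/c_0^p\ge C_1$.
\end{proof}

Combined with convexity, this barrier gives a Harnack-type inequality for $u$.

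\begin{lemma}\label{lem:growth}
Let $0<\tau<1$, and suppose $\{u\ge\tau\}$ has nonempty interior. Then there are $c_0>0$ and $\theta\in(0,1)$ such that, if \eqref{eq:scale} holds and $t\le\min\{\tau,u(x^0)\}$, then
$$
u\ge l\ \text{ in }B_{4\rho}(x^0)\qquad\Longrightarrow\qquad u\ge l+\theta(t-l)\ \text{ in }B_\rho(x^0).
$$
\end{lemma}

\begin{proof}
Fix a ball $\overline{B_r(z)}\subset\{u\ge\tau\}\subset B_R$. Take $\kappa:=r/(2R)$, let $c_0$ be given by Lemma~\ref{lem:barrier}, and let $\theta$ be the value of $\Psi$ on $\p B_2$. Set $y:=x^0+\frac\rho{2R}(z-x^0)$, so that $|y-x^0|<\rho$. The convex set $\{u\ge t\}$ contains $x^0$ and $\overline{B_r(z)}$, hence also $\overline{B_{\kappa\rho}(y)}$.

Let $\zeta$ be as in Lemma~\ref{lem:barrier}, and let $A:=\{\kappa\rho<|x-y|<3\rho\}$. On the inner sphere $\zeta=t\le u$. On the outer sphere, which lies in $B_{4\rho}(x^0)$, we have $\zeta=l\le u$. By Lemma~\ref{lem:largest}(ii), $u\ge\zeta$ in $A$. It follows that $u\ge l+\theta(t-l)$ in $B_{2\rho}(y)\supset B_\rho(x^0)$.
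\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $u$ of Lemma~\ref{lem:largest} is quasi-concave and equals $1$ on $K$, and $\Omega=\{u>0\}\subset B_R$. Since $K$ has nonempty interior,
\begin{align}\label{eq:interior}
\{u\ge\tau\}\text{ has nonempty interior for every }\tau\in(0,1).
\end{align}
This is the only use we make of the interior of $K$.

\medskip\noindent\emph{Step 1.} We show that $u$ is continuous. Suppose that $l_0:=\liminf_{x\to x^0}u(x)<u(x^0)$, and fix $t\in(l_0,u(x^0))$. Lemma~\ref{lem:growth}, with $\tau=t$, $l=(l_0-\e)_+$ and $\rho$ small, gives $l_0\ge l+\theta(t-l)$, where $\theta$ is independent of $\e>0$. Letting $\e\to0$ yields $l_0\ge t$, a contradiction. So $u$ is lower as well as upper semicontinuous.

\medskip\noindent\emph{Step 2.} We show that $Lu=g(u)$ in $\Omega\setminus K$. Since $u\in\cS$, only the supersolution inequality is missing. Let $\vp$ touch $u$ from below at $x^0\in\Omega\setminus K$, and put $t:=u(x^0)$. We have $t<1$, because the constant $1$ violates \eqref{eq:sub}. The convex set $\{u>t\}$ thus contains $K$ but not $x^0$, so it is disjoint from some half space $\{(x-x^0)\cdot e>0\}$, $|e|=1$. By Lemma~\ref{lem:decay}, $\vp(x^0+se)\le(t^{1/m}-\de s)^m$ for small $s\ge0$, with equality at $s=0$. Hence
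$$
|\D\vp(x^0)|\ge m\de\,t^{1-1/m}>\de t.
$$
Suppose $L\vp(x^0)>g(t)$. Then both inequalities in \eqref{eq:sub} are strict at $x^0$. For small $r$, the function $\zeta:=\vp+r^4-|x-x^0|^4$ therefore satisfies the hypotheses of Lemma~\ref{lem:largest}(ii) in $B_r(x^0)$. This is impossible, as $\zeta(x^0)>u(x^0)$.

Thus $u$ is a viscosity solution in $\Omega\setminus K$, and every function touching it there, from either side, has nonzero gradient at the contact point. Since $g(u)$ is continuous in $\Omega\setminus K$, statements (Q2) and (Q3) of Appendix~\ref{appen:quoted} show that $u$ is a weak solution when $L=\Delta_p$, and that $u\in C^1(\Omega\setminus K)$ for both operators.

\medskip\noindent\emph{Step 3.} We verify the free boundary condition. Let $x^0\in\p\Omega$, so that $u(x^0)=0$ and $x^0\notin K$. For $x\in\Omega$ near $x^0$, Lemma~\ref{lem:growth} with $\tau=1/2$, $l=0$ and $t=u(x)$ gives
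\begin{align}\label{eq:harnack}
u\ge\theta u(x)\quad\text{in }B_{\rho(x)}(x),\qquad\rho(x):=c_0u(x)^{1/\be}.
\end{align}
This ball cannot contain $x^0$. Hence $\rho(x)\le|x-x^0|$, that is,
$$
u(x)\le c_0^{-\be}|x-x^0|^\be.
$$
As $\be>1$, the function $u$ is differentiable at $x^0$ and $\D u(x^0)=0$.

Finally, we check that $\D u$ is continuous at $x^0$. Let $x\in\Omega$ be close to $x^0$, and write $t=u(x)$, $\rho=\rho(x)$. Then $B_\rho(x)\subset\Omega\setminus K$, and \eqref{eq:harnack} applies at every point of this ball. If $y\in B_\rho(x)$ and $u(y)>t$, then $x\in B_{\rho(y)}(y)$, so $t\ge\theta u(y)$. Thus $\theta t\le u\le t/\theta$ in $B_\rho(x)$. The function $v(z):=u(x+\rho z)/t$ therefore satisfies
$$
0<v\le1/\theta,\qquad0<Lv=\rho^pt^{1-p}g(tv)\le c_0^pC_1\theta^a\qquad\text{in }B_1.
$$
By (Q3), $|\D u(x)|\le Ct/\rho=Cc_0^{-1}u(x)^{1-1/\be}$ with $C$ independent of $x$. This tends to $0$ as $x\to x^0$.
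\end{proof}

\section{Proof of Theorem~\ref{thm:thin}}

Here we run the same construction in the subclass
$$
\cS_+:=\{v\in\cS:v=0\text{ in }\R^n_-\},
$$
which contains $\chi_K$. The operations in Steps 1 and 2 of the proof of Lemma~\ref{lem:largest} preserve vanishing in $\R^n_-$, and so does the one in Step 3 if $A\subset\R^n_+$. Hence $\cS_+$ has a largest element $u$, which is quasi-concave and satisfies Lemma~\ref{lem:largest}(ii) for $A\subset\R^n_+$. Consequently Lemma~\ref{lem:growth} holds for $u$ whenever $B_{4\rho}(x^0)\subset\R^n_+$.

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
For $x^0\in\{x_n=0\}$ and small $\rho>0$, let $y:=x^0-\rho e_n$ and $A:=B_{3\rho}(y)\cap\R^n_+$. Then $A\subset\{\rho<|x-y|<3\rho\}$. We use $\psi$ and $\Psi$ with $\kappa=1$.

\medskip\noindent\emph{Step 1.} Let $x^0\in K^{\mathrm o}$. For small $\rho$, the flat part of $\p A$ lies in $K$, where $u=1$, and $\zeta:=\Psi\big(\frac{x-y}\rho\big)$ satisfies \eqref{eq:sub} in $A$ by Lemma~\ref{lem:barrier}. Since $\zeta=0$ on the rest of $\p A$, we get $u\ge\zeta$ in $A$. As $\zeta(x^0)=1$, it follows that $u(x)\to1$ as $x\to x^0$ in $\overline{\R^n_+}$. In particular, \eqref{eq:interior} holds.

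\medskip\noindent\emph{Step 2.} Let $x^0\in\{x_n=0\}\setminus K$, and take $\rho$ so small that $\overline A\cap K=\emptyset$. The function $\vp:=1-\psi\big(\frac{x-y}\rho\big)$ is nonnegative in $\overline A$, vanishes at $x^0$, and equals $1$ on $\p B_{3\rho}(y)$. Suppose $u(x^0)>0$. Then $u-\vp$ attains a positive maximum $M$ over $\overline A$ at a point $x^1\in B_{3\rho}(y)$. Since $\vp+M>0$ near $x^1$ and $u=0$ in $\R^n_-$, the function $\vp+M$ touches $u$ from above at $x^1$. But $\cM^+(D^2\vp)\le0$, so $L\vp\le0$, contrary to \eqref{eq:sub}. Thus $u(x^0)=0$. Being u.s.c.\ and nonnegative, $u$ is continuous at $x^0$.

\medskip\noindent\emph{Step 3.} The proof of Theorem~\ref{thm:main} uses Lemmas~\ref{lem:largest}(ii) and \ref{lem:growth} only in arbitrarily small neighborhoods of the point under study. By \eqref{eq:interior}, it therefore applies at every point of $\R^n_+$. It shows that $u\in C^1(\R^n_+)$, that $Lu=g(u)$ in $\Omega$, and that $u=|\D u|=0$ on $\p\Omega\cap\R^n_+$. The set $\Omega$ is bounded by \eqref{eq:support}.
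\end{proof}

\section{Proof of Theorem~\ref{thm:hyb}}

The last theorem follows by combining the two previous sections.

\begin{proof}[Proof of Theorem~\ref{thm:hyb}]
Let $u$ be the largest element of $\cS$. It dominates the largest element of $\cS_+$, which satisfies \eqref{eq:interior}. Hence $u$ satisfies \eqref{eq:interior} too, and the proof of Theorem~\ref{thm:main} applies without change.
\end{proof}

\appendix

\section{Midpoints of super-level sets}\label{appen:midpoint}

This appendix proves the stability property of $\cS$ used in Lemma~\ref{lem:largest}. From Section~\ref{sec:main} it takes only the definition of $\cS$ and \eqref{eq:support}.

\begin{proposition}\label{prop:midpoint}
Let $K$ be a nonempty compact convex set and $v\in\cS$. Then
$$
w(z):=\max_{x^1+x^2=2z}\min\{v(x^1),v(x^2)\}
$$
also belongs to $\cS$.
\end{proposition}

\begin{proof}
The maximum is attained because $v$ is u.s.c.\ with compact support. For $t>0$, the set $\{w\ge t\}=\frac12\big(\{v\ge t\}+\{v\ge t\}\big)$ is a compact subset of $B_R$. So $w$ is u.s.c.\ with compact support, and clearly $v\le w\le1$.

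Let $\vp$ touch $w$ from above at $z^0\notin K$, where $t:=w(z^0)>0$. After adding $|z-z^0|^4$, we may assume $\vp>w$ in $\overline B\setminus\{z^0\}$ for a small ball $B$ centered at $z^0$. Call $(x^1,x^2)$ \emph{optimal} if it attains the maximum defining $w(z^0)$. By symmetry, one of the following holds:
\begin{align*}
&\mathbf A:\quad\text{some optimal pair has $x^1\in K$ or $v(x^1)>t$};\\
&\mathbf B:\quad\text{every optimal pair has $x^1,x^2\notin K$ and $v(x^1)=v(x^2)=t$}.
\end{align*}

\noindent\emph{Case} $\mathbf A$. Here $v(x^2)=t$, and $v\le v(x^1)$ near $x^2$. Also $x^2\notin K$: this follows from the convexity of $K$ if $x^1\in K$, and from $t<1$ if $v(x^1)>t$. For $x$ near $x^2$ we get
$$
v(x)\le w\Big(\frac{x^1+x}2\Big)\le\vp\Big(\frac{x^1+x}2\Big),
$$
with equality at $x^2$. Since $v\in\cS$, \eqref{eq:hom} gives $\frac12|\D\vp(z^0)|\ge\de t$ and $2^{-p}L\vp(z^0)\ge g(t)$. These imply \eqref{eq:sub} at $z^0$.

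\medskip\noindent\emph{Case} $\mathbf B$, \emph{Step 1.} For $k\in\N$, we replace the minimum by the increasing function
$$
M_k(s_1,s_2):=-\frac1k\log\frac{e^{-ks_1}+e^{-ks_2}}2,\qquad0\le M_k(s_1,s_2)-\min\{s_1,s_2\}\le\frac{\log2}k.
$$
Let $(x^1_k,x^2_k)$ maximize
$$
M_k\big(v(x^1),v(x^2)\big)-\vp\Big(\frac{x^1+x^2}2\Big)
$$
among pairs in $\overline{B_R}\times\overline{B_R}$ with midpoint in $\overline B$. Denote its midpoint by $z_k$ and the maximum value by $\gamma_k$. Optimal pairs compete, so $\gamma_k\ge0$, and hence
\begin{align}\label{eq:lower}
v(x^i_k)\ge\vp(z_k)-\frac{\log2}k,\qquad i=1,2.
\end{align}
Along a subsequence, $x^i_k\to\bar x^i$ and $z_k\to\bar z$. By \eqref{eq:lower} and upper semicontinuity, $w(\bar z)\ge\min_iv(\bar x^i)\ge\vp(\bar z)$. Thus $\bar z=z^0$ and $(\bar x^1,\bar x^2)$ is optimal. By $\mathbf B$, we have $v(\bar x^i)=t$ and $\bar x^i\in B_R\setminus K$. Using \eqref{eq:lower} and upper semicontinuity once more, we find
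\begin{align}\label{eq:limit}
z_k\to z^0,\qquad v(x^i_k)\to t,\quad i=1,2.
\end{align}
For large $k$ in the subsequence, the maximum is therefore an interior one, and $x^i_k\in\{v>0\}\setminus K$.

\medskip\noindent\emph{Step 2.} Fix such a $k$. For any $C^2$ function $\eta$, put $\si=e^{-k\eta}$, and let $\xi$ and $X$ be the gradient and Hessian of $-e^{-k\eta}$. Differentiation gives $\xi=k\si\D\eta$ and $\si^2X+\si\,\xi\otimes\xi=k\si^3D^2\eta$. By \eqref{eq:hom}, wherever $\xi\neq0$,
\begin{align}\label{eq:change}
L(\xi,\si^2X+\si\,\xi\otimes\xi)=k^{p-1}\si^{p+1}L\eta.
\end{align}

Now let $V:=-e^{-kv}$ and $\Phi:=-e^{-k(\vp+\gamma_k)}$. By Step 1,
$$
V(x^1)+V(x^2)-2\Phi\Big(\frac{x^1+x^2}2\Big)
$$
has a local maximum, equal to zero, at $(x^1_k,x^2_k)$. Set
$$
\si_i:=-V(x^i_k)\in(0,1),\quad\si:=-\Phi(z_k)=\frac{\si_1+\si_2}2,\quad\xi:=\D\Phi(z_k),\quad Z:=D^2\Phi(z_k).
$$
For $\e>0$, the theorem on sums (Q1) provides $X_1,X_2$ with $(\xi,X_i)\in\overline J^{2,+}V(x^i_k)$ and
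$$
\begin{pmatrix}X_1&0\\0&X_2\end{pmatrix}\le\frac12\begin{pmatrix}Z&Z\\Z&Z\end{pmatrix}+\e I.
$$
Evaluating both quadratic forms on vectors $(\si_1y,\si_2y)$, $y\in\R^n$, gives
\begin{align}\label{eq:matrix}
\si_1^2X_1+\si_2^2X_2\le2\si^2Z+2\e I.
\end{align}

A function touching $V$ from above is locally of the form $-e^{-k\eta}$, with $\eta$ touching $v$ from above. We apply \eqref{eq:sub} and \eqref{eq:change} to such $\eta$ and pass to the limit in the definition of $\overline J^{2,+}$. This yields, for $i=1,2$,
\begin{align}\label{eq:two}
|\xi|\ge k\si_i\,\de\,v(x^i_k)>0,\qquad L(\xi,\si_i^2X_i+\si_i\,\xi\otimes\xi)\ge k^{p-1}\si_i^{p+1}g(v(x^i_k)).
\end{align}
We average the second inequality over $i$. By \eqref{eq:matrix}, \eqref{eq:ell}--\eqref{eq:add} and the convexity of $s\mapsto s^{p+1}$,
$$
L(\xi,\si^2Z+\si\,\xi\otimes\xi+\e I)\ge\frac12\sum_{i=1}^2L(\xi,\si_i^2X_i+\si_i\,\xi\otimes\xi)\ge k^{p-1}\si^{p+1}\min_ig(v(x^i_k)).
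$$
Let $\e\to0$ and use \eqref{eq:change} with $\eta=\vp+\gamma_k$. Together with the average of the first inequality in \eqref{eq:two}, this gives
$$
|\D\vp(z_k)|\ge\de\min_iv(x^i_k),\qquad L\vp(z_k)\ge\min_ig(v(x^i_k)).
$$
By \eqref{eq:limit} and the continuity of $g$, letting $k\to\infty$ proves \eqref{eq:sub} at $z^0$.
\end{proof}

\section{Results quoted from the literature}\label{appen:quoted}

We write $(\xi,X)\in\overline J^{2,+}V(x)$ if there are functions $\Phi_j$ touching $V$ from above at points $x_j$ such that
$$
\big(x_j,V(x_j),\D\Phi_j(x_j),D^2\Phi_j(x_j)\big)\to\big(x,V(x),\xi,X\big).
$$

\medskip\noindent\textbf{(Q1)} \emph{Theorem on sums} \cite[Theorem 3.2]{CraIshLio92}. Let $V$ be u.s.c.\ in $\R^n$ and let $\Theta$ be $C^2$ near $\hat x=(\hat x^1,\hat x^2)$. Suppose $V(x^1)+V(x^2)-\Theta(x^1,x^2)$ has a local maximum at $\hat x$. Then for every $\e>0$ there are symmetric matrices $X_1,X_2$ such that $(\D_{x^i}\Theta(\hat x),X_i)\in\overline J^{2,+}V(\hat x^i)$ and $\operatorname{diag}(X_1,X_2)\le D^2\Theta(\hat x)+\e I$.

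\medskip\noindent\textbf{(Q2)} \emph{Viscosity solutions are weak solutions} (a special case of \cite[Sections 3 and 4]{JulJuu12}). Let $v$ and $f$ be continuous in an open set $U$. Suppose every $\vp$ touching $v$ from above (below) at a point $x\in U$ satisfies $\D\vp(x)\ne0$ and $\Delta_p\vp(x)\ge f(x)$ (respectively, $\le f(x)$). Then $v\in W^{1,p}_{\mathrm{loc}}(U)$, and $\Delta_pv=f$ weakly in $U$.

\medskip\noindent\textbf{(Q3)} \emph{Interior gradient estimate} (\cite[Corollary 5.7 and Theorem 8.3]{CafCab95} for $F$; \cite{DiB83}, \cite{Tol84} for $\Delta_p$). Let $v,f\in C(B_1)$ with $|v|,|f|\le M$. Suppose $Lv=f$ in $B_1$, in the viscosity sense if $L=F$ and in the weak sense if $L=\Delta_p$. Then $v\in C^1(B_1)$ and $|\D v(0)|\le C(n,p,\la,\Lambda,M)$.

\end{document}
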